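\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}

\title{Lattice orbits on spaces of frames via mixing and recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Gorodnik proved that every dense orbit of a lattice $\Gamma\subset\SL(n,\R)$ in the space of $l$-frames in $\R^n$ is uniformly distributed with respect to an explicit measure. We give a short proof of this theorem that uses neither measure classification nor linearization. The only dynamical inputs are mixing and the uniform recurrence of one-parameter unipotent flows. The argument also covers lattices in $\Sp(n,\R)$ acting on isotropic $n$-frames.
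\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in $G=\SL(n,\R)$, and let $1\le l\le n-1$. An \emph{$l$-frame} is an $n\times l$ real matrix of rank $l$. The $l$-frames form a space $\V_{n,l}$, on which $G$ acts transitively by left multiplication, preserving the Lebesgue measure $dv$. We write $\Vol(v)$ for the $l$-dimensional volume of the parallelepiped spanned by the columns of $v$.

Dense $\Gamma$-orbits in $\V_{n,l}$ are abundant. Veech \cite{V} showed that all orbits are dense when $\Gamma$ is cocompact. For integer matrices there is the following criterion.

\begin{thm}[Dani, Raghavan \cite{DR}]\label{t:DR}
The orbit $\SL(n,\Z)v$ is dense in $\V_{n,l}$ if and only if the column space of $v$ meets $\mathbb{Q}^n$ only in $0$.
\end{thm}

Let $\|\cdot\|$ denote the Euclidean norm on matrices of any size. The distribution of the orbit of a frame $v^0$ is described by the function
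\[
N_T(\Omega,v^0)=\#\{\gamma\in\Gamma:\ \|\gamma\|<T,\ \gamma v^0\in\Omega\}.
\]
Its asymptotics were found by Ledrappier \cite{L} and Nogueira \cite{N} for $n=2$, and by Gorodnik in general. Our purpose is to give a simpler proof of the general result. Below, $\Gam$ is Euler's gamma function, and the covolume is taken with respect to the Haar measure (\ref{e:dg}).

\begin{thm}[Gorodnik {\cite[Theorem 3]{G}}]\label{t:main}
Let $\Gamma$ be any lattice in $\SL(n,\R)$, and suppose that $\Gamma v^0$ is dense in $\V_{n,l}$. Then for every relatively compact Borel set $\Omega\subset\V_{n,l}$ whose boundary is Lebesgue null,
\[
\lim_{T\to\infty}\frac{N_T(\Omega,v^0)}{T^{(n-1)(n-l)}}
=c_{n,l}\,\frac{\Vol(v^0)^{1-n}}{\vol(G/\Gamma)}\int_\Omega\frac{dv}{\Vol(v)},
\]
where
\[
c_{n,l}=\frac{\pi^{n(n-l)/2}}{\Gam\big(\frac{n-l}{2}\big)\,\Gam\big(1+\frac{(n-1)(n-l)}{2}\big)}.
\]
\end{thm}

\begin{remark}
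The Haar measure is normalized differently in \cite{G}. We check in the Appendix that the two formulas agree.
\end{remark}

By Minkowski's formula (see \cite{Si}), the covolume of $\SL(n,\Z)$ in our normalization is $\zeta(2)\cdots\zeta(n)$. Together with Theorem \ref{t:DR}, this gives \cite[Corollary 4]{G}:

\begin{col}
If $\Gamma=\SL(n,\Z)$ and the column space of $v^0$ meets $\mathbb{Q}^n$ only in $0$, then the formula of Theorem \ref{t:main} holds with $\vol(G/\Gamma)=\zeta(2)\cdots\zeta(n)$.
\end{col}

There is also a symplectic version. Let $\W_n$ be the manifold of $n$-frames in $\R^{2n}$ that span an isotropic subspace for the standard symplectic form.

\begin{thm}[Gorodnik {\cite[Theorem 6]{G}}]\label{t:sp}
Let $\Gamma$ be a lattice in $\Sp(n,\R)$, and suppose that $\Gamma v^0$ is dense in $\W_n$. There is a measure $\lambda_{v^0}$ in the Lebesgue class of $\W_n$, given by (\ref{e:sp}), such that
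\[
\lim_{T\to\infty}T^{-n(n+1)/2}N_T(\Omega,v^0)=\lambda_{v^0}(\Omega)
\]
for every relatively compact Borel set $\Omega\subset\W_n$ with null boundary.
\end{thm}

The proof in \cite{G} reduces Theorem \ref{t:main} to an ergodic theorem for a solvable subgroup of the stabilizer of a frame. That theorem is deduced from Ratner's measure classification \cite{R}, linearization and nondivergence for polynomial trajectories \cite{DM,Sh}, and expansion estimates in linear representations. A theorem on epimorphic subgroups \cite{SW} and a Tauberian argument are needed as well. Gorodnik and Weiss \cite{GW} later developed a general framework for such problems, in which the equidistribution again comes from Ratner's theory. The spectral method of Gorodnik and Nevo \cite{GN} avoids that theory, but its results on frames concern almost every initial point.

We use two classical facts, stated in Section \ref{s:tools}. The first is the Howe--Moore theorem. The second is the theorem of Dani and Margulis that a unipotent trajectory starting in a compact set spends most of its time in a larger compact set. It is independent of Ratner's work, and it is vacuous for cocompact $\Gamma$.

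Here is the idea. Let $U$ be a horospherical subgroup of $G$, expanded by diagonal matrices $a_r$. By mixing, a long piece of a $U$-orbit in $G/\Gamma$ is nearly equidistributed if $a_r^{-1}$ moves most of it into a fixed compact set, with $r$ large. By recurrence, it suffices that $a_r^{-1}$ move \emph{one point} of the piece into a fixed compact set. We obtain such a point directly from the density of the orbit. Consequently, exceptional orbits never have to be described or avoided.

Several ingredients are borrowed. The passage from $\Gamma$-orbits to orbits of the stabilizer is the duality principle of \cite{L,G,GW}; see also \cite{DRS,EM}. Lemma \ref{l:mix} is Margulis' thickening argument \cite{Ma}. The combination of thickening and nondivergence in Proposition \ref{p:crit} follows Kleinbock and Margulis \cite{KM}; see also McAdam \cite{Mc}. Those two papers are the closest to ours in method. They verify nondivergence in $\SL(n,\R)/\SL(n,\Z)$ by estimates in exterior powers, for base points that lie in a compact set or satisfy a Diophantine condition. Our main step, Lemma \ref{l:return}, replaces such estimates by an argument that needs only density and applies to every lattice.

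Section \ref{s:dual} reduces counting to equidistribution in $G/\Gamma$. In Section \ref{s:sl} we derive Theorem \ref{t:main} from an ergodic theorem (Theorem \ref{t:erg}), which is proved in Section \ref{s:erg}. Section \ref{s:sp} treats the symplectic group.

\section{A limit theorem}\label{s:dual}

In this section either $G=\SL(n,\R)$, $\V=\V_{n,l}$ and $m=n-l$, or $G=\Sp(n,\R)$, $\V=\W_n$ and $l=m=n$. Let $\mu$ be the invariant probability measure on $X=G/\Gamma$.

Let $e^0=(e_1,\dots,e_l)$ be the standard frame, and let $H$ be its stabilizer in $G$. Then $\V\simeq G/H$, and both $G$ and $H$ are unimodular. For $v\in\V$, let $g_v\in G$ be any element with $g_ve^0=v$. Fix Haar measures $dg$, $dh$ and an invariant measure $dv$ such that
\begin{equation}\label{e:fub}
\int_G\Phi(g)\,dg=\int_\V\int_H\Phi(g_vh)\,dh\,dv,\qquad \Phi\in C_c(G).
\end{equation}
Let $\M$ be the space of $(l+m)\times m$ matrices, and let $g^+\in\M$ consist of the last $m$ columns of $g$. Thus $g=(ge^0,g^+)$ and $(gh)^+=gh^+$.

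Fix $g_0\in G$, and put $v^0=g_0e^0$ and $x=g_0^{-1}\Gamma$. The orbit $\Gamma v^0$ is dense in $\V$ if and only if $Hx$ is dense in $X$, since both conditions say that $\Gamma g_0H$ is dense in $G$. Define a norm on $\M$ by
\[
\|Y\|_0=\|(0,Y)g_0^{-1}\|.
\]

\begin{pro}\label{p:dual}
Let $\kappa>0$, and let $\sigma$ be a Radon measure on $\M$ such that $\sigma(tA)=t^\kappa\sigma(A)$ for $t>0$. Suppose that for all $F\in C_c(X\times\M)$,
\begin{equation}\label{e:hyp}
\lim_{T\to\infty}T^{-\kappa}\int_HF(hx,h^+/T)\,dh=\int_{X\times\M}F\,d\mu\,d\sigma.
\end{equation}
Then for every relatively compact Borel set $\Omega\subset\V$ with null boundary,
\[
\lim_{T\to\infty}T^{-\kappa}N_T(\Omega,v^0)=\frac1{\vol(G/\Gamma)}\int_\Omega\sigma\{Y:\|g_vY\|_0<1\}\,dv.
\]
\end{pro}

\begin{proof}
The integral on the left of (\ref{e:hyp}) does not change if $F(z,Y)$ is replaced by $F(h_0z,h_0Y)$ with $h_0\in H$. Hence $\sigma$ is $H$-invariant, and the formula
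\[
\lambda(\varphi)=\frac1{\vol(G/\Gamma)}\int_\V\int_\M\varphi(v,g_vY)\,d\sigma(Y)\,dv
\]
defines a Radon measure on $\V\times\M$, independent of the choice of $g_v$.

Let $\varphi\in C_c(\V\times\M)$. Choose $\chi\in C_c(G)$ such that $\int_H\chi(gh)\,dh=1$ whenever $ge^0$ lies in the projection of $\supp\varphi$ to $\V$. Define $F\in C_c(X\times\M)$ by
\[
F(g\Gamma,Y)=\sum_{\gamma\in\Gamma}\chi(\gamma g^{-1})\,\varphi(\gamma g^{-1}e^0,\gamma g^{-1}Y).
\]
Since $h^{-1}e^0=e^0$ and $\gamma g_0h^{-1}h^+=(\gamma g_0)^+$, we have
\[
F(hx,h^+/T)=\sum_{\gamma\in\Gamma}\chi(\gamma g_0h^{-1})\,\varphi\big(\gamma v^0,(\gamma g_0)^+/T\big).
\]
Integration over $H$ removes the factor $\chi$. On the other hand, by unfolding and (\ref{e:fub}),
\[
\int F\,d\mu\,d\sigma=\frac1{\vol(G/\Gamma)}\int_G\chi(g)\int_\M\varphi(ge^0,gY)\,d\sigma(Y)\,dg=\lambda(\varphi).
\]
Thus (\ref{e:hyp}) gives
\begin{equation}\label{e:vague}
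T^{-\kappa}\sum_{\gamma\in\Gamma}\varphi\big(\gamma v^0,(\gamma g_0)^+/T\big)\longrightarrow\lambda(\varphi).
\end{equation}

Put $S_t=\Omega\times\{Y:\|Y\|_0<t\}$. This set is relatively compact, and $\lambda(S_t)=t^\kappa\lambda(S_1)$. Since this is continuous in $t$ and $\partial\Omega$ is null, $\lambda(\partial S_t)=0$. So (\ref{e:vague}) also holds for the indicator function of $S_t$. Finally,
\[
\gamma=(\gamma v^0,0)g_0^{-1}+(0,(\gamma g_0)^+)g_0^{-1},
\]
so $\|\gamma\|-\|(\gamma g_0)^+\|_0$ is bounded on the set of $\gamma$ with $\gamma v^0\in\Omega$. If $t<1<t'$ and $T$ is large, then $T^{-\kappa}N_T(\Omega,v^0)$ therefore lies between the left sides of (\ref{e:vague}) for $S_t$ and $S_{t'}$. Let $T\to\infty$, and then $t,t'\to1$.
\end{proof}

\section{Uniform distribution for lattices in $\SL(n,\R)$}\label{s:sl}

In this section $G=\SL(n,\R)$, $m=n-l$ and $\kappa=m(n-1)$.

\subsection{Haar measures}

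The stabilizer of $(e_1,\dots,e_{n-1})$ is the group $U$ of matrices
\[
u(\xi)=\begin{pmatrix}I_{n-1}&\xi\\0&1\end{pmatrix},\qquad \xi\in\R^{n-1}.
\]
For an $(n-1)$-frame $w$, let $s(w)\in G$ be obtained by appending to $w$ a column orthogonal to it. We normalize the Haar measure of $G$ by
\begin{equation}\label{e:dg}
\int_G\Phi\,dg=\int_{\V_{n,n-1}}\int_{\R^{n-1}}\Phi(s(w)u(\xi))\,d\xi\,dw.
\end{equation}
The right side is left invariant, because $dw$ is invariant and the inner integral depends only on the coset $s(w)U$.

Let $\Y$ be the set of $y\in(\R^n)^{m-1}$ for which $(e^0,y)$ is a frame, with Lebesgue measure $dy$. For $m=1$ it is a point of mass one. Put $s_y=s(e^0,y)\in H$. In the same way,
\begin{equation}\label{e:dh}
\int_H\Phi\,dh=\int_\Y\int_{\R^{n-1}}\Phi(s_yu(\xi))\,d\xi\,dy
\end{equation}
defines a Haar measure on $H$. The substitution $w=(v,g_vy)$ in (\ref{e:dg}) shows that (\ref{e:fub}) holds with the Lebesgue measure $dv$.

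\subsection{A volume computation}

Define a measure $\sigma$ on $\M$ by
\begin{equation}\label{e:sigma}
\int_\M\varphi\,d\sigma=\int_\Y\int_{\R^{n-1}}\varphi\big(y,(e^0,y)\xi\big)\,d\xi\,dy.
\end{equation}
Here $(e^0,y)\xi$ is the linear combination of the columns of $(e^0,y)$ with coefficients $\xi$. Multiplying $y$ and $\xi_1,\dots,\xi_l$ by $t$ multiplies the argument of $\varphi$ by $t$. Since $n(m-1)+l=\kappa$, we get $\sigma(tA)=t^\kappa\sigma(A)$.

\begin{lem}\label{l:vol}
For $v\in\V_{n,l}$,
\begin{align}
\int_{(\R^n)^{m-1}}\frac{e^{-\|y\|^2}\,dy}{\Vol(v,y)}&=\frac{\pi^{(nm-n+1)/2}}{\Gam(m/2)\Vol(v)},\label{e:gauss}\\
\sigma\{Y:\|g_vY\|<1\}&=\frac{c_{n,l}}{\Vol(v)}.\label{e:ball}
\end{align}
In particular, $\sigma$ is a Radon measure.
\end{lem}

\begin{proof}
If $L\subset\R^n$ is a subspace of codimension $j\ge2$, polar coordinates in $L^\perp$ give
\[
\int_{\R^n}\frac{e^{-\|z\|^2}\,dz}{\dist(z,L)}=\pi^{n/2}\,\frac{\Gam((j-1)/2)}{\Gam(j/2)}.
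\]
We have $\Vol(v,y)=\Vol(v)\prod_i\dist(y_i,\langle v,y_1,\dots,y_{i-1}\rangle)$. Integrating in $y_{m-1},\dots,y_1$, we get the product of the above values over $j=2,\dots,m$. It telescopes to (\ref{e:gauss}).

For an $(n-1)$-frame $w$, we have $\int e^{-\|w\xi\|^2}d\xi=\pi^{(n-1)/2}/\Vol(w)$. Substituting $g_v^{-1}y$ for $y$ in (\ref{e:sigma}) and using (\ref{e:gauss}), we find
\[
\int_\M e^{-\|g_vY\|^2}d\sigma(Y)=\frac{\pi^{nm/2}}{\Gam(m/2)\Vol(v)}.
\]
By homogeneity of $\sigma$, the left side equals $\Gam(1+\kappa/2)\,\sigma\{Y:\|g_vY\|<1\}$.
\end{proof}

\subsection{Counting}

The following result is proved in Section \ref{s:erg}.

\begin{thm}\label{t:erg}
If $x\in X$ and $Hx$ is dense in $X$, then (\ref{e:hyp}) holds with $\kappa=m(n-1)$ and the measures (\ref{e:dh}) and (\ref{e:sigma}).
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $\rho=\Vol(v^0)^{-1/m}$. Choose an orthonormal $m$-frame $k$, orthogonal to $v^0$ and oriented so that $g_0=(v^0,\rho k)$ lies in $G$. Then $(0,Y)g_0^{-1}=\rho^{-1}Y\,{}^t k$, and hence $\|Y\|_0=\|Y\|/\rho$. By (\ref{e:ball}),
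\[
\sigma\{Y:\|g_vY\|_0<1\}=\frac{\rho^\kappa c_{n,l}}{\Vol(v)}=\frac{c_{n,l}\Vol(v^0)^{1-n}}{\Vol(v)}.
\]
Now apply Theorem \ref{t:erg} and Proposition \ref{p:dual}.
\end{proof}

\section{The ergodic theorem}\label{s:erg}

\subsection{Mixing and recurrence}\label{s:tools}

In this subsection $G$ is $\SL(n,\R)$ or $\Sp(n,\R)$, and $\Gamma$ is any lattice in $G$. We take the following two results as known.

\begin{thm}[Howe, Moore \cite{HM}]\label{t:HM}
For $f_1,f_2\in L^2(X,\mu)$,
\[
\int_Xf_1(gz)f_2(z)\,d\mu(z)\longrightarrow\mu(f_1)\mu(f_2)\qquad\text{as }g\to\infty\text{ in }G.
\]
\end{thm}

\begin{thm}[Dani, Margulis {\cite[Theorem 6.1]{DM}}; see also {\cite[Theorem 3.1]{EO}}]\label{t:DM}
For every compact $C\subset X$ and $\varepsilon>0$, there is a compact $K=K(C,\varepsilon)\subset X$ such that for all unipotent one-parameter subgroups $\{u_t\}$ of $G$, all $z\in C$ and all $S>0$, the set $\{t\in[0,S]:u_tz\notin K\}$ has measure at most $\varepsilon S$.
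\end{thm}

We write elements of $G$ as $2\times2$ block matrices. For $\SL(n,\R)$ the diagonal blocks have sizes $n-1$ and $1$. In this case $u(\xi)$ is as above, $d=n-1$, and
\[
a_r=\diag(r^{1/n}I_{n-1},\,r^{1/n-1}).
\]
For $\Sp(n,\R)$ the blocks have size $n$. In this case $u(\xi)=\left(\begin{smallmatrix}I&\xi\\0&I\end{smallmatrix}\right)$, where $\xi$ ranges over the symmetric matrices, identified with $\R^d$ for $d=n(n+1)/2$, and $a_r=\diag(r^{1/2}I,r^{-1/2}I)$.

In both cases $a_ru(\xi)a_r^{-1}=u(r\xi)$. Let $P$ be the group of block lower triangular elements of $G$. The map $p\mapsto a_rpa_r^{-1}$ divides the lower left block of $p\in P$ by $r$ and preserves the other blocks. The map $(p,\xi)\mapsto pu(\xi)$ is a diffeomorphism of $P\times\R^d$ onto an open subset of $G$.

Let $Q=[0,1]^d$. For $f\in C_c(X)$, put
\[
A_rf(z)=\int_Qf(a_ru(\eta)z)\,d\eta=\int_Qf(u(r\eta)a_rz)\,d\eta.
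\]

\begin{lem}\label{l:mix}
As $r\to\infty$, $A_rf\to\mu(f)$ uniformly on compact subsets of $X$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$. By uniform continuity of $f$, there is a neighborhood of the identity in $P$ whose elements $p$ satisfy $|f(a_rpz)-f(a_rz)|\le\varepsilon$ for all $r\ge1$ and $z\in X$. Take an absolutely continuous probability measure $dp$ on this neighborhood. The image of $dp\,d\eta$, $\eta\in Q$, under $(p,\eta)\mapsto pu(\eta)$ has a density $\theta\in L^1(G)$. The image of $\theta\,dg$ under $g\mapsto gz$ has in turn a density $\theta_z\in L^1(X,\mu)$ of integral one, and
\[
\Big|A_rf(z)-\int_Xf(a_rz')\,\theta_z(z')\,d\mu(z')\Big|\le\varepsilon\qquad(r\ge1).
\]
Right translation is continuous on $L^1(G)$, so $z\mapsto\theta_z$ is a continuous map into $L^1(X,\mu)$. The functionals $\phi\mapsto\int f(a_rz')\phi(z')\,d\mu(z')$ on $L^1(X,\mu)$ are uniformly bounded, and by Theorem \ref{t:HM} they converge to $\mu(f)\mu(\phi)$ on the dense subspace $L^2$. Hence they converge uniformly on compact subsets of $L^1$, and the lemma follows.
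\end{proof}

\begin{pro}\label{p:crit}
Let $z_T\in X$, and let $R_T\to\infty$ as $T\to\infty$. Suppose that there is a compact set $C\subset X$ with the following property:
\begin{itemize}
\item[$(*)$] for every $r\ge1$ and all $T\ge T_0(r)$, there is $\eta\in\R^d$ such that $\|\eta\|\le R_T$ and $a_r^{-1}u(\eta)z_T\in C$.
\end{itemize}
Then for every $\Psi\in C_c(X\times\R^d)$,
\[
\int_{\R^d}\Psi\big(u(R_T\xi)z_T,\xi\big)\,d\xi\longrightarrow\int_{X\times\R^d}\Psi\,d\mu\,d\xi.
\]
\end{pro}

\begin{proof}
By uniform approximation, we may assume that $\Psi(z,\xi)=f(z)\psi(\xi)$ with $f\in C_c(X)$ and $\psi\in C_c(\R^d)$. Choose $S$ such that $\supp\psi$ lies in the ball of radius $S-1$ about $0$. Let $\varepsilon>0$ and $K=K(C,\varepsilon)$. By Lemma \ref{l:mix}, we can fix $r\ge1$ such that $|A_rf-\mu(f)|\le\varepsilon$ on $K$. Put
\[
\beta_T(\xi)=a_r^{-1}u(R_T\xi)z_T.
\]
For $T\ge T_0(r)$, property $(*)$ gives $\xi_T$ with $\|\xi_T\|\le1$ and $\beta_T(\xi_T)\in C$. For each unit vector $\omega\in\R^d$,
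\[
\beta_T(\xi_T+t\omega)=u(tR_T\omega/r)\,\beta_T(\xi_T)
\]
is a unipotent trajectory starting in $C$. By Theorem \ref{t:DM}, it lies outside $K$ for a set of $t\in[0,S]$ of measure at most $\varepsilon S$. Using polar coordinates about $\xi_T$, we see that $\{\xi\in\supp\psi:\beta_T(\xi)\notin K\}$ has measure $O(\varepsilon)$. Therefore
\[
\int\psi(\xi)\,A_rf(\beta_T(\xi))\,d\xi=\mu(f)\int\psi+O(\varepsilon),
\]
where the implied constants depend only on $f$ and $\psi$. The left side equals
\[
\int_Q\int\psi(\xi)f\big(u(r\eta+R_T\xi)z_T\big)\,d\xi\,d\eta
=\int_Q\int\psi\Big(\xi-\frac{r\eta}{R_T}\Big)f\big(u(R_T\xi)z_T\big)\,d\xi\,d\eta.
\]
Since $r$ is fixed, this is $\int\psi(\xi)f(u(R_T\xi)z_T)\,d\xi+o(1)$ as $T\to\infty$. As $\varepsilon$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Returns to a compact set}

For the rest of this section $G=\SL(n,\R)$. Let $B$ be the group of upper triangular matrices in $H$. The next lemma also follows from \cite{SW}, but it has a short direct proof.

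\begin{lem}\label{l:B}
If $Hx$ is dense in $X$, then so is $Bx$.
\end{lem}

\begin{proof}
Let $Z=\overline{Bx}$ and $L=\diag(I_l,\SO(m))$. Since $H=LB$ and $L$ is compact, $LZ=X$. Let $W\subset B$ be the group of all matrices $\left(\begin{smallmatrix}I_l&*\\0&I_m\end{smallmatrix}\right)$. It is unbounded, so by Theorem \ref{t:HM} it acts topologically transitively on $X$. By Baire's theorem it has a dense orbit, which we may write as $Wkz$ with $k\in L$ and $z\in Z$. As $L$ normalizes $W$, the orbit $Wz=k^{-1}Wkz$ is dense too. It is contained in $Z$, so $Z=X$.
\end{proof}

Put
\[
d_T=\diag(I_l,\,TI_{m-1},\,T^{1-m})\in H.
\]

\begin{lem}\label{l:return}
If $Hx$ is dense in $X$, then $(*)$ holds for $z_T=d_Tx$, $R_T=T^m$ and some compact set $C$.
\end{lem}

\begin{proof}
Fix a compact set $C_l\subset X$ with nonempty interior, and put $C_i=K(C_{i-1},1/3)$ for $l<i<n$. Let $\tau\in H$ be the signed permutation matrix given by
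\[
\tau e_i=e_i\ \ (i\le l),\qquad \tau e_i=e_{i+1}\ \ (l<i<n),\qquad \tau e_n=(-1)^{m-1}e_{l+1}.
\]
The matrix units satisfy $E_{i,i+1}\tau=E_{ii}$ for $l<i<n$.

Fix $r\ge1$. By Lemma \ref{l:B} applied to $\tau x$, there is $q_l\in B$ with $a_r^{-1}q_l\tau x\in C_l$. Given $T\ge1$, we choose $t_i\in[T,2T]$ successively for $l<i<n$, so that
\[
q_i=q_{i-1}+t_iE_{i,i+1}\in B\qquad\text{satisfies}\qquad a_r^{-1}q_i\tau x\in C_i.
\]
To see that this is possible, put $J=E_{i,i+1}q_{i-1}^{-1}$. This matrix is strictly upper triangular and has only one nonzero row, so $J^2=0$. Hence
\[
t\longmapsto a_r^{-1}(q_{i-1}+tE_{i,i+1})\tau x=(I+t\,a_r^{-1}Ja_r)\,a_r^{-1}q_{i-1}\tau x
\]
is a unipotent trajectory starting in $C_{i-1}$. During $[0,2T]$ it spends time at most $2T/3$ outside $C_i$. So it lies in $C_i$ at some time $t_i\in[T,2T]$.

We have obtained a matrix
\[
g=q_{n-1}\tau=q_l\tau+\sum_{l<i<n}t_iE_{ii}\qquad\text{with}\qquad a_r^{-1}gx\in C_{n-1}.
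\]
The matrix $q_l\tau$ does not depend on $T$, and its first $l$ columns are $e_1,\dots,e_l$. Therefore $gd_T^{-1}=\left(\begin{smallmatrix}A&b\\c&*\end{smallmatrix}\right)$, where
\[
A=\diag\Big(I_l,\frac{t_{l+1}}T,\dots,\frac{t_{n-1}}T\Big)+O(T^{-1}),\qquad b=O(T^{m-1}),\qquad c=O(T^{-1}).
\]
The implied constants depend on $r$, but not on $T$. So for $T\ge T_0(r)$, the singular values of $A$ lie in $[1/2,3]$, $\|rc\|\le1$, and $\eta=A^{-1}b$ satisfies $\|\eta\|\le T^m$. Since $\det(gd_T^{-1})=1$,
\[
gd_T^{-1}=p\,u(\eta),\qquad\text{where}\quad p=\begin{pmatrix}A&0\\c&1/\det A\end{pmatrix}.
\]
The matrix $a_r^{-1}pa_r$ is obtained from $p$ by replacing $c$ with $rc$. Hence it lies in a compact set $D\subset G$ that depends on neither $r$ nor $T$. Thus
\[
a_r^{-1}u(\eta)d_Tx=(a_r^{-1}pa_r)^{-1}a_r^{-1}gx\in D^{-1}C_{n-1},
\]
and we may take $C=D^{-1}C_{n-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:erg}}

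Let $F\in C_c(X\times\M)$ and $T\ge1$. In the integral (\ref{e:hyp}), replace $h$ by $hd_T$, apply (\ref{e:dh}), and replace $\xi$ by $T^m\xi$. The last substitution produces the factor $T^{m(n-1)}=T^\kappa$. The last $m$ columns of $u(T^m\xi)d_T$ are
\[
Te_{l+1},\ \dots,\ Te_{n-1},\ T\begin{pmatrix}\xi\\T^{-m}\end{pmatrix}.
\]
It follows that
\begin{equation}\label{e:slice}
T^{-\kappa}\int_HF(hx,h^+/T)\,dh=\int_\Y\int_{\R^{n-1}}F\big(s_yu(T^m\xi)d_Tx,\ Y_T(y,\xi)\big)\,d\xi\,dy,
\end{equation}
where
\[
Y_T(y,\xi)=\big(y,\ (e^0,y)\xi+T^{-m}s_ye_n\big).
\]

Fix $y\in\Y$. The functions $(z,\xi)\mapsto F(s_yz,Y_T(y,\xi))$ are supported in a common compact set. As $T\to\infty$, they converge uniformly to $F(s_yz,(y,(e^0,y)\xi))$. By Lemma \ref{l:return}, Proposition \ref{p:crit} and the invariance of $\mu$, the inner integral in (\ref{e:slice}) converges to
\[
\int_{\R^{n-1}}\int_XF\big(z,(y,(e^0,y)\xi)\big)\,d\mu(z)\,d\xi.
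\]

It remains to pass to the limit in the outer integral. Choose $S$ such that $F(z,Y)=0$ for $\|Y\|>S$. The inner integral vanishes for $\|y\|>S$. For the other $y$, its integrand vanishes unless $(e^0,y)\xi$ lies in a certain ball of radius $S$. The set of such $\xi$ has measure at most $(2S)^{n-1}/\Vol(e^0,y)$. By (\ref{e:gauss}), this bound is integrable over $\|y\|\le S$. Dominated convergence and (\ref{e:sigma}) now give (\ref{e:hyp}). \qed

\section{Uniform distribution for lattices in $\Sp(n,\R)$}\label{s:sp}

\begin{proof}[Proof of Theorem \ref{t:sp}]
By Witt's theorem, $G=\Sp(n,\R)$ is transitive on $\W_n$. The stabilizer of $e^0$ is $H=\{u(\xi):\xi\in\R^d\}$, in the notation of Section \ref{s:tools}, and we take $dh=d\xi$. Write $v^0=g_0e^0$ and $x=g_0^{-1}\Gamma$.

Let $C\subset X$ be a compact set with nonempty interior. Since $Hx$ is dense, for each $r$ there is $\eta$ with $u(\eta)x\in a_rC$. So $(*)$ holds for $z_T=x$ and $R_T=T$. Moreover, $u(T\xi)^+/T\to e^0\xi$ uniformly in $\xi$. By Proposition \ref{p:crit}, for $F\in C_c(X\times\M)$,
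\begin{align*}
T^{-d}\int_HF(hx,h^+/T)\,dh&=\int_{\R^d}F\big(u(T\xi)x,u(T\xi)^+/T\big)\,d\xi\\
&\longrightarrow\int_{\R^d}\int_XF(z,e^0\xi)\,d\mu(z)\,d\xi.
\end{align*}
This is (\ref{e:hyp}), with $\kappa=d=n(n+1)/2$ and with $\sigma$ the image of $d\xi$ under $\xi\mapsto e^0\xi$. Proposition \ref{p:dual} gives the theorem with
\begin{equation}\label{e:sp}
\lambda_{v^0}(\Omega)=\frac1{\vol(G/\Gamma)}\int_\Omega\vol\{\xi\in\R^d:\|(0,v\xi)g_0^{-1}\|<1\}\,dv.
\end{equation}
The integrand is the volume of an ellipsoid, and it is positive and continuous in $v$. Hence $\lambda_{v^0}$ is in the Lebesgue class.
\end{proof}

\section*{Appendix}

We compare the constant in Theorem \ref{t:main} with the one in \cite{G}. Write $g\in\SL(n,\R)$ as $g=k\cdot(r_{ij})$, where $k\in\SO(n)$, and $(r_{ij})$ is upper triangular with $r_{jj}=e^{s_j}$ and $r_{ij}=t_{ij}e^{s_j}$ for $i<j$. The Haar measure used in \cite{G} is $dk\,dt\,ds$, where $dk$ has mass one, $dt=\prod_{i<j}dt_{ij}$ and $ds=ds_1\cdots ds_{n-1}$.

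Let $\omega_n=\prod_{i=2}^n2\pi^{i/2}/\Gam(i/2)$ be the product of the areas of the spheres $S^1,\dots,S^{n-1}$. If $g=s(w)u(\xi)$, then Gram--Schmidt orthogonalization and polar coordinates give
\[
dw=\omega_n\,dk\prod_{j<n}r_{jj}^{\,n-j}\prod_{i\le j<n}dr_{ij},\qquad d\xi=r_{nn}\prod_{i<n}dr_{in}.
\]
In the coordinates $(t,s)$, each $e^{s_j}$ occurs in $dw\,d\xi$ to the power $n$. Since $\sum_js_j=0$, we get $dg=\omega_n\,dk\,dt\,ds$. So if the covolume is measured as in \cite{G}, then $c_{n,l}$ must be replaced by
\[
\frac{c_{n,l}}{\omega_n}=\frac{\pi^{n(n-1-2l)/4}\prod_{i=1}^n\Gam(i/2)}{2^{n-1}\,\Gam\big(\frac{n-l}2\big)\,\Gam\big(1+\frac{(n-1)(n-l)}2\big)}.
\]
This is the constant $a_{n,l}=\gamma_{n,l}/d_{n,l}$ of \cite{G}.

\begin{thebibliography}{DRS}

\bibitem[DM]{DM} S.~G. Dani and G.~A. Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math. \textbf{16}, Part 1 (1993), 91--137.

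\bibitem[DR]{DR} S.~G. Dani and S.~Raghavan, \emph{Orbits of Euclidean frames under discrete linear groups}, Israel J. Math. \textbf{36} (1980), 300--320.

\bibitem[DRS]{DRS} W.~Duke, Z.~Rudnick and P.~Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. \textbf{71} (1993), 143--179.

\bibitem[EM]{EM} A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem[EO]{EO} A.~Eskin and H.~Oh, \emph{Representations of integers by an invariant polynomial and unipotent flows}, arXiv:math/0409506.

\bibitem[G]{G} A.~Gorodnik, \emph{Uniform distribution of orbits of lattices on spaces of frames}, Duke Math. J. \textbf{122} (2004), 549--589. Numbering as in arXiv:math/0310235.

\bibitem[GN]{GN} A.~Gorodnik and A.~Nevo, \emph{Ergodic theory and the duality principle on homogeneous spaces}, Geom. Funct. Anal. \textbf{24} (2014), 159--244.

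\bibitem[GW]{GW} A.~Gorodnik and B.~Weiss, \emph{Distribution of lattice orbits on homogeneous varieties}, Geom. Funct. Anal. \textbf{17} (2007), 58--115.

\bibitem[HM]{HM} R.~Howe and C.~Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

\bibitem[KM]{KM} D.~Kleinbock and G.~A. Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, in: Number Theory, Analysis and Geometry, Springer, 2012, 385--396.

\bibitem[L]{L} F.~Ledrappier, \emph{Distribution des orbites des r\'eseaux sur le plan r\'eel}, C. R. Acad. Sci. Paris \textbf{329} (1999), 61--64.

\bibitem[Ma]{Ma} G.~A. Margulis, \emph{On Some Aspects of the Theory of Anosov Systems}, Springer, 2004.

\bibitem[Mc]{Mc} T.~McAdam, \emph{Almost-primes in horospherical flows on the space of lattices}, arXiv:1802.08764.

\bibitem[N]{N} A.~Nogueira, \emph{Orbit distribution on $\R^2$ under the natural action of $\SL(2,\Z)$}, Indag. Math. \textbf{13} (2002), 103--124.

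\bibitem[R]{R} M.~Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. \textbf{134} (1991), 545--607.

\bibitem[Sh]{Sh} N.~Shah, \emph{Limit distributions of polynomial trajectories on homogeneous spaces}, Duke Math. J. \textbf{75} (1994), 711--732.

\bibitem[SW]{SW} N.~Shah and B.~Weiss, \emph{On actions of epimorphic subgroups on homogeneous spaces}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 567--592.

\bibitem[Si]{Si} C.~L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem[V]{V} W.~Veech, \emph{Unique ergodicity of horospherical flows}, Amer. J. Math. \textbf{99} (1977), 827--859.

\end{thebibliography}

\end{document}
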